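\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\ko}{\mathcal O}
\newcommand{\ka}{\mathcal A}
\newcommand{\hchi}{\widehat\chi}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\Ohat}{\widehat{\mathcal O}^{\mathrm{vir}}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

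\begin{document}

\title{On Nekrasov's Formula\\ for Non-Abelian Quotients of $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $G$ be a finite subgroup of $SU(2)$ or of $SO(3)$. We compute the equivariant
$K$-theoretic Donaldson--Thomas invariants of the Hilbert and Quot schemes of points on
the orbifold $[\C^3/G]$. Their generating series is the plethystic exponential of a sum
over an affine root system. This extends Nekrasov's formula from cyclic groups to all
groups that satisfy the hard Lefschetz condition, among them the tetrahedral, octahedral
and icosahedral groups, which commute with no torus preserving the volume form.
\end{abstract}

Let $G\subset SL_3(\C)$ be a finite group acting on $V=\C^3$, and let $\rho_i$, $i\in I$, be
its irreducible representations, $\rho_0$ being the trivial one. For $d\in\N^I$ put
$\rho(d)=\bigoplus\rho_i^{\oplus d_i}$, and let $\delta$ be the vector of the regular
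representation. For $f,d\in\N^I$ let $\Quot_{f,d}$ be the scheme of $G$-equivariant quotients
$\rho(f)\otimes\ko_V\to A$ with $H^0(A)\cong\rho(d)$. For $\rho(f)=\rho_0$ this is the Hilbert
scheme of points on the orbifold $[V/G]$.

Let $T$ be a torus of diagonal matrices that commutes with $G$ and contains the scalars, and
let $\kappa$ be the character of $dx_1\wedge dx_2\wedge dx_3$. The scheme $\Quot_{f,d}$ is a
critical locus, and it carries the symmetrized virtual structure sheaf
$\Ohat=\ko^{\vir}\otimes K_{\vir}^{1/2}$ of Nekrasov and Okounkov \cite{NO}. We consider the series
$$Z_f:=\sum_{d\in\N^I}(-1)^{f\cdot d}\,\chi(\Quot_{f,d},\Ohat)\,q^d,$$
whose coefficients are rational functions in the square roots of the characters of $T$. Write
$$\theta(x):=\frac{\kappa^{1/2}-\kappa^{-1/2}x}{x-1},\qquad
[n]:=\frac{\kappa^{n/2}-\kappa^{-n/2}}{\kappa^{1/2}-\kappa^{-1/2}},\qquad
\Exp(g):=\exp\sum_{k\ge1}\frac{\psi_k(g)}{k},$$
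where $\psi_k$ raises the $q_i$ and the square roots of the characters to the $k$-th power.
Suppose that $G$ is trivial, $f=1$, and that the coordinate functions have characters
$t_1,t_2,t_3$. Then Nekrasov's formula, proved by Okounkov \cite[\S3]{Ok}, says that
\begin{equation}\label{nekrasov}
Z_1=\Exp\Big(-\theta(t_1)\theta(t_2)\theta(t_3)\sum_{n\ge1}[n]\,q^n\Big).
\end{equation}

We extend this formula to all groups for which $V$ is self-dual. This is the hard Lefschetz
condition, and it holds precisely for the conjugates of subgroups of $SU(2)$ and of $SO(3)$
\cite{BG}. The product of the three factors $\theta(t_i)$ will be replaced by
$$\Omega_{\orb}:=\frac1{|G|}\sum_{gh=hg}\ \prod_x\theta(x),$$
where the sum is over commuting pairs in $G$, and $x$ runs through the eigenvalues of $h\tau$ on
the dual of the fixed space $V^g$, regarded as functions of $\tau\in T$.

For a nontrivial subgroup of $SU(2)$, the McKay graph identifies $\Z^I$ with an affine root
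lattice of type $A$, $D$ or $E$, with simple roots $\alpha_i$ and minimal imaginary root $\delta$.

\begin{theorem}\label{thmA}--- Let $G\subset SU(2)$ be a nontrivial finite group, acting on the
first two coordinates, and let the coordinate functions have characters $u,u,s$, so that
$\kappa=u^2s$. Then for every $f$
$$Z_f=\Exp\Big(-\Omega_{\orb}\sum_{n\ge1}[nf\cdot\delta]\,q^{n\delta}
-\theta(s)\sum_{\alpha}[f\cdot\alpha]\,q^\alpha\Big),$$
where $\alpha$ runs through the positive real roots.
\end{theorem}

For $G\subset SO(3)$ let $\Gamma\subset SU(2)$ be its preimage, and let $\rho_j$, $j\in J$, be the
irreducible representations of $\Gamma$ that do not factor through $G$. For $d\in\N^I$ let $m_j(d)$
be the multiplicity of $\rho_j$ in $\C^2\otimes\rho(d)$, and let $\nu(d)$ be the number of $j\in J$
for which $m_j(d)$ is odd. Put
$$\Delta:=\Big\{d\in\N^I\setminus\N\delta\ \Big|\ \sum_{i\in I}d_i^2
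-\sum_{j\in J}\big\lfloor m_j(d)^2/4\big\rfloor=1\Big\}.$$
Our main result is the following formula.

\begin{theorem}\label{thmB}--- Let $G\subset SO(3)$ be a finite group, and let the coordinate
functions all have the character $t$, so that $\kappa=t^3$. Then for every $f$
$$Z_f=\Exp\Big(-\Omega_{\orb}\sum_{n\ge1}[nf\cdot\delta]\,q^{n\delta}
-\sum_{d\in\Delta}(t^{1/2}+t^{-1/2})^{\nu(d)-1}\,[f\cdot d]\,q^d\Big).$$
\end{theorem}

For the non-abelian subgroups of $SU(2)$, and for the tetrahedral, octahedral and icosahedral
groups, the torus in these theorems is the whole centralizer of $G$ in $\GL_3(\C)$. The abelian
groups and the dihedral subgroups of $SO(3)$ commute with a larger torus, and we do not treat the
additional parameters.

The theorems also determine the invariants in equivariant cohomology, that is, the series
$z_f:=\sum_d(-1)^{f\cdot d}q^d\int_{[\Quot_{f,d}]^{\vir}}1$.

\begin{corollary}\label{cor}--- In the situation of Theorem \ref{thmA}, let $a,a,b$ be the weights
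of the coordinate functions. Then
$$z_f=\prod_{n\ge1}(1-q^{n\delta})^{n(f\cdot\delta)c}\prod_\alpha(1-q^\alpha)^{2(f\cdot\alpha)a/b},
\qquad c=\frac{2a}{b}\,|I|+\frac{2(2a+b)}{a\,|G|}.$$
In the situation of Theorem \ref{thmB},
$$z_f=\prod_{n\ge1}(1-q^{n\delta})^{n(f\cdot\delta)c}\prod_{d\in\Delta}(1-q^d)^{2^{\nu(d)-1}f\cdot d},
\qquad c=\frac{6}{|G|}+\frac{|I|+3|J|}{2}.$$
For the tetrahedral, octahedral and icosahedral group, $c$ equals $7$, $29/4$ and $43/5$.
\end{corollary}

\begin{proof} Write the characters as $e^{\beta a}$, $e^{\beta b}$ and let $\beta\to0$. The virtual
dimension is zero, so by localization and Riemann--Roch $Z_f$ tends to $z_f$. If a coefficient
$\Omega$ tends to $c$, then $\Exp(-\Omega\,[n]\,q^d)$ tends to $(1-q^d)^{nc}$. For a character $x$
and a number $\lambda\ne1$ we have $\theta(\lambda x)\to-1$. In the first case
$\theta(s)\to2a/b$ and $\theta(u)\to(a+b)/a$. In the second case $\theta(t)\to2$ and
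$\theta(t^2)\to1/2$. The values of $c$ follow from the expressions (\ref{orbA}) and (\ref{orbB})
for $\Omega_{\orb}$ given below.
\end{proof}

The numerical invariants of $[V/G]$, i.e.\ the Euler characteristics weighted by Behrend's
function, were computed by Young \cite{Yo} for the abelian groups among those considered here.
Mozgovoy \cite{Mo} found the motivic invariants for subgroups of $SU(2)$, and Beentjes, Calabrese
and Rennemo \cite{BCR} proved the numerical crepant resolution conjecture. None of these involve
equivariant parameters. Equivariant invariants for cyclic groups were studied in cohomology by Zhou
\cite{Zh}. In $K$-theory, formulae for abelian groups were conjectured by Cirafici \cite{Ci}, and
the cyclic case was proved by Thimm \cite{Th}. To our knowledge $Z_f$ has not been determined for
any non-abelian group. The proofs of Okounkov and Thimm use rigidity with respect to the torus that
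preserves the volume form, and then count plane partitions. For non-abelian groups the fixed points
need not be isolated, and for the three exceptional subgroups of $SO(3)$ that torus is trivial.

The role of the roots of $\Gamma$ was discovered by Bryan and Gholampour \cite{BG} in the
Gromov--Witten theory of the crepant resolution of $V/G$. The exponent $2^{\nu(d)-1}$ in Corollary
\ref{cor} is half the number of roots that restrict to $d$, just as for their BPS numbers.

The plan of the proof is as follows. The invariants are special values of equivariant
$\chi_y$-genera of smooth quiver moduli. For a subgroup of $SU(2)$, an unframed vertex of the quiver
can be replaced by the cotangent bundle of a Grassmannian. This gives a Weyl group symmetry, which
together with (\ref{nekrasov}) proves Theorem \ref{thmA}. If all vertices in $J$ are replaced at
once and $\kappa=t^3$, then the sum over the Grassmannians collapses, and what remains is the quiver
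of the rotation group. In this way Theorem \ref{thmB} is reduced to the next statement.

\begin{proposition}\label{special}--- Let $G\subset SO(3)$ and $f\in\N^I$, and extend $f$ by zero
to $I\sqcup J$. The series $Z_f$ of $G$ is obtained from the series $Z_f$ of $\Gamma$ by the
substitution
$$u\mapsto t^{1/2},\qquad s^{1/2}\mapsto t,\qquad
q^{(d,k)}\mapsto q^d\prod_{j\in J}t^{\,k_j-m_j(d)/2}\qquad(d\in\N^I,\ k\in\N^J).$$
For each $d$ only finitely many $k$ contribute.
\end{proposition}

A specialization of a similar kind, at roots of unity, relates the Euler numbers of the Hilbert
schemes of a Kleinian orbifold to those of its coarse space. It was found by Gyenge, N\'emethi and
Szendr\H oi \cite{GNS} and proved in general by Nakajima \cite{Na}.

\section{Critical loci and quivers}

Let $M$ be a quasi-projective $T$-scheme with projective fixed scheme $M^T$ and with an equivariant
perfect obstruction theory, whose virtual tangent class we denote by $T^{\vir}$. By virtual
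localization and Riemann--Roch \cite{FG,Qu}, $\chi(M,\Ohat)$ is the integral over $[M^T]^{\vir}$ of
a universal expression in the equivariant Chern character of $T^{\vir}|_{M^T}$. In particular it
does not depend on the choice of $K_{\vir}^{1/2}$. Siebert's formula \cite{Si} expresses
$[M^T]^{\vir}$ by the Fulton class of $M^T$ and the Chern classes of the fixed part of $T^{\vir}$.
Hence we have:

\begin{lemma}\label{indep}--- $\chi(M,\Ohat)$ depends only on the scheme $M^T$ and on the
equivariant $K$-class of $T^{\vir}|_{M^T}$.\qed
\end{lemma}

For a smooth $T$-variety $X$ with projective fixed locus put
\begin{equation}\label{defchi}
\hchi(X):=(-\kappa^{1/2})^{\dim X}\sum_p(-\kappa)^{-p}\chi(X,\Lambda^pT_X^*).
\end{equation}
An isolated fixed point with cotangent characters $x_1,\dots,x_n$ contributes
$\theta(x_1)\cdots\theta(x_n)$. Note that
$$\theta(x)\theta(\kappa/x)=1,\qquad\theta(0)=-\kappa^{1/2},\qquad\theta(\infty)=-\kappa^{-1/2}.$$

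\begin{lemma}\label{crit}--- Let $W$ be a regular function on $X$ with character $\kappa$. Then
$\chi(\Crit W,\Ohat)=\hchi(X)$. If the scheme $X'=\Crit W$ is smooth, then $\hchi(X')=\hchi(X)$.
\end{lemma}

\begin{proof} The virtual tangent class is $T_X-\kappa^{-1}T_X^*$, so we may take
$K_{\vir}^{1/2}=\kappa^{-\dim X/2}K_X$. The direct image of $\ko^{\vir}$ on $X$ is the Koszul class
$\sum_p(-\kappa)^p\Lambda^pT_X$. The product of these two classes is the class in (\ref{defchi}).
If $X'$ is smooth, the Hessian gives an exact sequence
$$0\to T_{X'}\to T_X|_{X'}\to\kappa^{-1}T^*_X|_{X'}\to\kappa^{-1}T^*_{X'}\to0.$$
Thus $X'$ has the same virtual tangent class as the critical locus of the zero function on $X'$,
and Lemma \ref{indep} applies.
\end{proof}

By a \emph{weighted quiver} we mean a quiver with as many arrows $i\to j$ as $j\to i$ for all
$i,j$, together with a character of $T$ for each arrow. We require that all these characters be
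positive on some fixed one-parameter subgroup. Let $R_d$ be the space of representations of
dimension $d$. The torus acts on it so that the matrix entries of an arrow, as functions on $R_d$,
have the character of that arrow. Let $\GL_d=\prod\GL_{d_i}$ and $\mathcal M_d=R_d/\!/\GL_d$. The
Euler form $\langle d,e\rangle=\sum d_ie_i-\sum_{i\to j}d_ie_j$ is symmetric.

A \emph{framing} of a representation $A$ is a collection of linear maps $\C^{f_i}\to A_i$. Let
$N_{f,d}$ be the moduli space of framed representations that are generated by the image of the
framing. It is the quotient of an open subset of a vector space by a free action of $\GL_d$, it is
smooth of dimension $f\cdot d-\langle d,d\rangle$, and it is projective over $\mathcal M_d$
\cite{ER}. As $\mathcal M_d$ has a single fixed point, the fixed locus of $N_{f,d}$ is projective.
We define
$$Z_f:=\sum_d(-1)^{f\cdot d}\,\hchi(N_{f,d})\,q^d.$$

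This agrees with the previous notation. Indeed, if $V$ is self-dual, then
$R_d=\Hom_G(V^*\otimes A,A)$ with $A=\rho(d)$ is the representation space of a weighted quiver, the
McKay quiver. Its points are triples of endomorphisms $X_1,X_2,X_3$ of $A$, and $\Quot_{f,d}$ is
the critical scheme in $N_{f,d}$ of
$$W=\tr\big(X_1[X_2,X_3]\big).$$
So Lemma \ref{crit} applies. With $H=\Hom_G(\rho(f),A)$, the virtual tangent class is
\begin{equation}\label{tvir}
T^{\vir}=H-\kappa^{-1}H^*-\sum_p(-1)^p\Hom_G(A,A\otimes\Lambda^pV)
=H-\kappa^{-1}H^*-R\Hom_{[V/G]}(A,A).
\end{equation}
For $\rho(f)=\rho_0$ this is also the class of the usual obstruction theory of ideal sheaves. By
Lemma \ref{indep} the two theories have the same invariants.

\section{The motivic identities}

In this section we check that the counting arguments of Reineke \cite{Re} and Engel--Reineke
\cite{ER} apply to the equivariant invariant $\hchi$.

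Fix a weighted quiver and a real vector $\zeta$, and let $\zeta\cdot d/\sum d_i$ be the slope of
$d$. A representation is semistable if no subrepresentation has larger slope. The semistable
representations of slope $\mu$, together with $0$, form an abelian category. For $d$ of slope $\mu$
let $N^\zeta_{f,d}$ be the moduli space of framed semistable representations such that no proper
subobject in this category contains the image of the framing. It is again a free quotient, smooth
of dimension $f\cdot d-\langle d,d\rangle$, and projective over $\mathcal M_d$ \cite{ER}. (For given
$d$ one may replace $\zeta$ by a rational vector.) For $\zeta=0$ we recover $N_{f,d}$.

\begin{proposition}\label{bps}--- There are rational functions $\Omega_d$, $d\neq0$, independent of
$f$ and $\zeta$, such that for all $f$, $\zeta$ and $\mu$
$$1+\sum_d(-1)^{f\cdot d}\,\hchi(N^\zeta_{f,d})\,q^d=\Exp\Big(-\sum_d[f\cdot d]\,\Omega_d\,q^d\Big),$$
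where both sums are over the nonzero vectors of slope $\mu$. In particular,
$$Z_f=\Exp\Big(-\sum_{d\ne0}[f\cdot d]\,\Omega_d\,q^d\Big).$$
\end{proposition}

Put $y=\kappa^{-1}$. Let $\mathcal M$ be an affine $T$-variety which is contracted to a point by
our one-parameter subgroup, and consider quasi-projective $T$-varieties $X$ over $\mathcal M$. There
is a function $h(X)$, additive for invariant stratifications, such that
\begin{equation}\label{normh}
h(X)=\sum_p(-y)^p\chi(X,\Lambda^pT^*_X)\quad\text{if $X$ is smooth, and proper over $\mathcal M$.}
\end{equation}
To obtain it, embed $\mathcal M$ in a representation of $T$ with positive characters and take the
Euler characteristic of the equivariant motivic Chern class \cite{AMSS,FRW}. By equivariant
compactification and resolution, the varieties in (\ref{normh}) generate the Grothendieck group of
$T$-varieties over $\mathcal M$. It follows that $h$ is multiplicative for products, and that it
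does not change if the structure map is composed with a finite equivariant map
$\mathcal M\to\mathcal M'$.

\begin{lemma}\label{bundle}--- For an equivariant vector bundle $E\to X$ of rank $r$ one has
$h(E)=y^rh(X)$. If $P$ is a parabolic subgroup of $\GL_d$ and $X'\to X$ is a $P$-torsor with a
commuting action of $T$, then $h(X')=|P|\,h(X)$. Here $|P|$ is the polynomial that counts the points
of $P$ over finite fields, evaluated at $y$.
\end{lemma}

\begin{proof} We claim that $h(\PP(E))=(1+y+\dots+y^{r-1})h(X)$. If $X$ is smooth, and proper over
$\mathcal M$, this holds because the relative $p$-forms have direct image $\ko_X[-p]$ for
$0\le p<r$. In general, by flattening and resolution, a dense invariant open subset of $X$ embeds
into such a variety in a way that $E$ extends to an equivariant bundle. The claim follows by
induction on $\dim X$. Now $E=\PP(E\oplus\ko)\setminus\PP(E)$ gives the first assertion.

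A $P$-torsor is the variety of frames adapted to flags in a collection of vector bundles. Choosing
the vectors of the frames one at a time, we write it as a tower of complements of subbundles in
vector bundles. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bps}] For a $\GL_d\times T$-variety $X$ over $R_d$ put
$$a(X):=(-\kappa^{1/2})^{-\langle d,d\rangle}\,\frac{h(X)}{|\GL_d|}\,q^d.$$
Let $Y$ be such a variety over $R_e$. Let $E$ be the space of off-diagonal blocks of those
representations in $R_{d+e}$ that preserve a fixed subspace of dimension $d$, and let $P$ be the
stabilizer of this subspace. The variety of extensions is
$$X\circ Y=\GL_{d+e}\times_P(X\times Y\times E).$$
The map $X\times Y\times E\to\mathcal M_{d+e}$ factors through $X\times Y$ and the finite map
$\mathcal M_d\times\mathcal M_e\to\mathcal M_{d+e}$. So Lemma \ref{bundle} gives
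$$\frac{h(X\circ Y)}{|\GL_{d+e}|}=y^{-\langle e,d\rangle}\frac{h(X)}{|\GL_d|}\frac{h(Y)}{|\GL_e|}.$$
Since the Euler form is symmetric, this says that $a(X\circ Y)=a(X)a(Y)$.

Let $\ka=\sum_da(R_d)$, and let $\ka_\mu=1+\sum a(R_d^{ss})$, summed over the nonzero vectors of
slope $\mu$. The Harder--Narasimhan stratification gives $\ka=\prod_\mu\ka_\mu$. Define $\Omega_d$ by
$$\ka=\Exp\Big(\sum_{d\ne0}\frac{\Omega_d\,q^d}{\kappa^{1/2}-\kappa^{-1/2}}\Big).$$
Then $\ka_\mu$ is given by the same expression, with the sum restricted to slope $\mu$.

A framed semistable representation has a unique minimal subobject that contains the image of the
framing. We stratify $R_d^{ss}\times\C^{f\cdot d}$ by the dimension of this subobject and obtain
$$\ka_\mu(\kappa^{-f}q)=\Big(1+\sum_d(-\kappa^{1/2})^{-f\cdot d}\,\hchi(N^\zeta_{f,d})\,q^d\Big)\,\ka_\mu(q),$$
where $\kappa^{-f}q$ stands for $(\kappa^{-f_i}q_i)_i$. Hence the left hand side in the proposition
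equals $\ka_\mu(\kappa^{-f/2}q)/\ka_\mu(\kappa^{f/2}q)$, and this is the right hand side.
\end{proof}

\section{Cotangent bundles of flag varieties}

In this section $\kappa$ and $\hbar$ are \emph{independent} variables. Let $M=\C^m$, with characters
$z_1,\dots,z_m$ under the diagonal torus of $\GL(M)$. Let a further torus act on $\End(M)$ so that
the linear functions have character $\hbar$. For $\lambda=(\lambda_1,\dots,\lambda_r)$ with sum $m$
let
$$X_\lambda:=\{(B,\ M=K_0\supset\dots\supset K_r=0)\mid
\dim K_{i-1}/K_i=\lambda_i,\ BK_{i-1}\subset K_i\}.$$
This is the cotangent bundle of a flag variety, and it is proper over $\End(M)$. We want to express
$$E_m:=\hchi(\End M)=\prod_{i,j}\theta(\hbar z_i/z_j)$$
by the functions $\hchi(X_\lambda)$.

\begin{proposition}\label{flags}--- i) $\hchi(X_\lambda)$ does not depend on the order of the parts
of $\lambda$.

ii) There are coefficients $c_\lambda\in\Q(\hbar)[\kappa^{\pm1/2}]$, indexed by the partitions of
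$m$, such that $E_m=\sum_\lambda c_\lambda\hchi(X_\lambda)$. After the substitution
$\kappa^{1/2}=\hbar^{3/2}$ they satisfy
$$\sum_\lambda c_\lambda\,e_{\lambda_1}\cdots e_{\lambda_r}=\sum_{k=0}^m\hbar^{k-m/2}e_ke_{m-k}$$
as polynomials in commuting variables $e_1,e_2,\dots$, where $e_0=1$.
\end{proposition}

Put $\omega(x)=\theta(1/x)\theta(\hbar x)$, so that $\omega(0)=\omega(\infty)=1$. For symmetric
rational functions $g$ and $g'$ in $k$ and $l$ variables, with $k+l=m$, define the associative
product
$$g*g':=\sum_{L\subset\{1,\dots,m\},\ |L|=k}g(z_L)\,g'(z_{L^c})\prod_{i\in L,\,j\notin L}\omega(z_i/z_j).$$
If $1_k$ denotes the constant function $1$ in $k$ variables, then by localization
$\hchi(X_\lambda)=1_{\lambda_1}*\dots*1_{\lambda_r}$. Up to normalization, the next lemma states the
commutativity and the Wronski relation in the shuffle algebra of \cite{FHHSY}; see also \cite{KN}.
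We include a direct proof.

\begin{lemma}\label{shuffle}--- One has $1_k*1_l=1_l*1_k$, and
\begin{equation}\label{wronski}
\sum_{l=0}^m(\kappa^{l/2}-\hbar^m\kappa^{-l/2})\,E_{m-l}*1_l=0.
\end{equation}
\end{lemma}

\begin{proof} Let $D_{k,l}=1_k*1_l$, and let $D_{k,l}=0$ if an index is negative. As $D_{k,l}$ is
symmetric, its apparent simple poles along $z_i=z_j$ cancel. The pole along $z_2=\hbar z_1$ is
simple and comes from the sets $L$ with $1\in L$ and $2\notin L$. On this divisor
$\omega(z_j/z_2)=\omega(z_1/z_j)$, so the residue is that of
$$\omega(z_1/z_2)\prod_{j>2}\omega(z_1/z_j)\cdot D_{k-1,l-1}(z_3,\dots,z_m).$$
For $z_1\to0$ and $z_1\to\infty$ the function $D_{k,l}$ tends to $D_{k-1,l}+D_{k,l-1}$. By
induction, $D_{k,l}-D_{l,k}$ has no poles as a function of $z_1$ and vanishes at infinity. So it is
zero.

For the second assertion introduce further variables $x,w_1,\dots,w_r$ and put
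$$S_{m,r}(x):=\sum_{L\subset\{1,\dots,m\}}x^{|L|}\prod_{i\in L}
\Big(\prod_{j\notin L}\theta(z_j/z_i)\prod_{a=1}^r\theta(z_i/w_a)\Big).$$
As a function of $w_1$ this has only the simple poles $w_1=z_i$. The residue at $w_1=z_1$ is that of
\begin{equation}\label{res}
x\,\theta(z_1/w_1)\prod_{j>1}\theta(z_j/z_1)\prod_{a>1}\theta(z_1/w_a)\cdot S_{m-1,r-1}(x),
\end{equation}
where the last factor is taken in the remaining variables. The limits for $w_1\to\infty$ and
$w_1\to0$ are $S_{m,r-1}(-\kappa^{1/2}x)$ and $S_{m,r-1}(-\kappa^{-1/2}x)$, respectively.

The function $S_{m,0}$ has no poles, by symmetry, and has finite limits in each $z_i$. So it does
not depend on the $z_i$. Letting $z_1\to\infty$ we find
$$S_{m,0}(x)=\big(1+(-\kappa^{1/2})^{m-1}x\big)\,S_{m-1,0}(-\kappa^{-1/2}x).$$
We deduce that $S_{m,m-1}(-1)=0$ for $m\ge1$. Indeed, by induction and (\ref{res}) this function
does not depend on the $w_a$, and if they all tend to $0$ it becomes
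$S_{m,0}(-(-\kappa^{-1/2})^{m-1})=0$.

Next we claim that
$$\kappa^{m/2}S_{m,m}(\kappa^{-1/2})=\frac{z_1\cdots z_m}{w_1\cdots w_m}\,\kappa^{-m/2}S_{m,m}(\kappa^{1/2}).$$
This is clear for $m=0$. By induction and (\ref{res}), both sides have the same residues at
$w_1=z_i$. Because $S_{m,m-1}(-1)=0$, both sides are finite at $w_1=0$ and vanish at $w_1=\infty$.
This proves the claim. Finally put $w_a=z_a/\hbar$. Then $S_{m,m}(x)$ becomes
$\sum_kx^kE_k*1_{m-k}$, and the claim becomes (\ref{wronski}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{flags}] Part i) follows from the first assertion of the
lemma. Let $e(x)=\sum e_kx^k$, and define $P(x)=\sum P_mx^m$ by $P_0=1$ and
$$P(x)\,e(\kappa^{1/2}x)=P(\hbar x)\,e(\hbar\kappa^{-1/2}x).$$
This determines $P_m$ recursively, and only divisions by $1-\hbar^m$ occur. So
$P_m=\sum c_\lambda e_{\lambda_1}\cdots e_{\lambda_r}$ with $c_\lambda\in\Q(\hbar)[\kappa^{\pm1/2}]$.
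The recursion is the same as (\ref{wronski}), hence $E_m=\sum c_\lambda\hchi(X_\lambda)$. For
$\kappa^{1/2}=\hbar^{3/2}$ its solution is $P(x)=e(\hbar^{1/2}x)\,e(\hbar^{-1/2}x)$.
\end{proof}

\section{The elimination of vertices}

Let $\Gamma\subset SU(2)$ be finite and nontrivial. Its McKay quiver on $V$ has a pair of opposite
arrows of character $u$ for each edge of the affine Dynkin graph, and a loop of character $s$ at
each vertex. Here $u$ and $s$ may be any characters of a torus that are positive on a one-parameter
subgroup. We have $\kappa=u^2s$, and we put $\hbar=u^2$.

In this section $J$ is any set of pairwise non-adjacent vertices such that $f_j=0$ for $j\in J$. We
write dimension vectors as $(d,k)$ with $k\in\N^J$. For $j\in J$ let $M_j=\bigoplus A_i$, with one
summand for each edge from $j$ to a vertex $i$, and let $m_j=\dim M_j$. The arrows at $j$ amount to
three maps
$$a_j:M_j\to A_j,\qquad b_j:A_j\to M_j,\qquad c_j:A_j\to A_j.$$

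We form a new weighted quiver by deleting the vertices in $J$ and adding, for each $j\in J$, arrows
of character $\hbar$ that correspond to the blocks of an endomorphism $B_j$ of $M_j$. Let $N'_{f,d}$
be its framed moduli space. It is the quotient by $\GL_d$ of an open subset
$$U\subset R^0\times\prod_{j\in J}\End(M_j),$$
where $R^0$ accounts for the framing and the remaining old arrows. Suppose we are given, for each
$j\in J$, a smooth $\GL(M_j)\times T$-variety $X_j$ which is projective over $\End(M_j)$. We denote
by $N'((X_j)_j)$ the quotient by $\GL_d$ of the preimage of $U$ in $R^0\times\prod X_j$. It is
smooth, and it is projective over $N'_{f,d}$.

\begin{lemma}\label{elim}--- If $k_j>m_j$ for some $j$, then $\hchi(N_{f,(d,k)})=0$. Otherwise
$$\hchi(N_{f,(d,k)})=\hchi\big(N'((X_{(k_j,\,m_j-k_j)})_j)\big).$$
\end{lemma}

\begin{proof} The function $\sum_{j\in J}\tr(c_ja_jb_j)$ on $N_{f,(d,k)}$ has character $\kappa$.
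Its critical scheme is defined by
$$a_jb_j=0,\qquad c_ja_j=0,\qquad b_jc_j=0.$$
As $f_j=0$, the tautological bundle $A_j$ is generated by the images of the maps $c_j^na_j$,
$n\ge0$. On the critical scheme, therefore, $a_j$ is surjective and $c_j=0$. So the critical scheme
is given by the conditions that $a_j$ be surjective, $c_j=0$ and $a_jb_j=0$. It is empty if
$k_j>m_j$ for some $j$.

Otherwise, $(a_j,b_j)\mapsto(b_ja_j,\ker a_j)$ identifies the quotient by $\GL_{k_j}$ of the space of
such pairs with $X_{(k_j,m_j-k_j)}$. A subrepresentation for the old quiver restricts to one for the
new quiver. Conversely, a subrepresentation $A'$ for the new quiver extends by $A'_j=a_j(M'_j)$.
Since the $a_j$ are surjective, the framing generates the old representation if and only if it
generates the new one. Hence the critical scheme is the smooth variety on the right hand side, and
we conclude by Lemma \ref{crit}.
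\end{proof}

\begin{lemma}\label{transfer}--- Regard $\kappa$ in (\ref{defchi}) as an independent variable. Fix
$j\in J$ and the varieties $X_{j'}$ for $j'\ne j$. A linear relation among the functions
$\hchi(X_j)$ for various choices of $X_j$, with coefficients in $\Q(\hbar)[\kappa^{\pm1/2}]$, implies
the same relation among the $\hchi(N'((X_{j'})_{j'}))$. The latter relation remains true when
$\kappa$ is replaced by $u^2s$.
\end{lemma}

\begin{proof} Let $y=\kappa^{-1}$ and $\Lambda_{-y}=\sum(-y)^p\Lambda^p$. The direct image $\xi_j$
of $\Lambda_{-y}T^*_{X_j}$ on $\End(M_j)$ is a polynomial in $y$ with coefficients in the
representation ring of $\GL(M_j)\times T$. It is determined by
$$(-\kappa^{1/2})^{\dim X_j}\,\xi_j=\hchi(X_j)\prod_{a,b}(1-\hbar z_a/z_b).$$
Equivariant classes descend along the free action of $\GL_d$. With this understood, the cotangent
class of $N'((X_j)_j)$ is $\eta+\sum_jT^*_{X_j}$, where $\eta=(R^0)^*-\mathfrak{gl}_d$ is pulled back
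from $N'_{f,d}$. By flat base change and the projection formula,
$$\hchi\big(N'((X_j)_j)\big)=(-\kappa^{1/2})^{\operatorname{rk}\eta}\;
\chi\Big(N'_{f,d},\ \Lambda_{-y}(\eta)\prod_j(-\kappa^{1/2})^{\dim X_j}\xi_j\Big)$$
as Laurent series in $y^{1/2}$. The right hand side is linear in each $\hchi(X_j)$, which proves the
first assertion. The left hand side is a Laurent polynomial in $\kappa^{1/2}$, and so are the
coefficients of the relation. Hence we may specialize $\kappa$.
\end{proof}

The series $\Lambda_{-y}(\eta)$ may have a pole at $\kappa=u^2s$. This is why Proposition
\ref{flags} had to be proved with $\kappa$ independent of $\hbar$.

\section{Subgroups of $SU(2)$}

Let $G\subset SU(2)$ be as in Theorem \ref{thmA}, and let $\Omega_d$ be the functions of Proposition
\ref{bps} for its McKay quiver. We put $\Omega_d=0$ if $d$ has a negative entry. Let $(\ ,\ )$ be the
Cartan form and $\sigma_j$ the simple reflections. Theorem \ref{thmA} is the combination of the
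following two propositions.

\begin{proposition}\label{real}--- Let $d\in\N^I\setminus\N\delta$. Then $\Omega_d=\theta(s)$ if $d$
is a real root, and $\Omega_d=0$ otherwise.
\end{proposition}

\begin{proof} First take $f=\alpha_j$. Then $N_{f,k\alpha_j}$ is the space of monic polynomials of
degree $k$, whose coordinates have characters $s,\dots,s^k$. By the $q$-binomial theorem
$$\sum_k(-q_j)^k\prod_{i=1}^k\theta(s^i)
=\sum_k(\kappa^{1/2}q_j)^k\prod_{i=1}^k\frac{1-s^i/\kappa}{1-s^i}=\Exp(-\theta(s)q_j).$$
Thus $\Omega_{\alpha_j}=\theta(s)$ and $\Omega_{k\alpha_j}=0$ for $k>1$.

Next take $J=\{j\}$, with $f_j=0$ and $f_i=1$ for $i\ne j$. By Lemma \ref{elim}, $Z_f$ is a power
series in the $q_i$, $i\ne j$, with constant term $1$, whose coefficients are polynomials in $q_j$.
The reflection $\sigma_j$ replaces $k_j$ by $m_j-k_j$. By Lemmas \ref{elim} and \ref{transfer} and
Proposition \ref{flags} i), $Z_f$ is invariant under $q^d\mapsto q^{\sigma_jd}$. This substitution
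commutes with $\Exp$ and preserves $f\cdot d$. Hence
$$\Omega_{\sigma_jd}=\Omega_d\qquad\text{for all }d\in\N^I\setminus\N\alpha_j.$$

If $d\notin\N\delta$, then $(d,d)>0$, so that $(d,\alpha_j)>0$ for some $j$. If $d$ is a multiple of
$\alpha_j$ we are done. If $\sigma_jd$ has entries of both signs, then $d$ is not a root and
$\Omega_d=0$. In the remaining case $\sigma_jd$ is a positive vector of smaller height, and we
conclude by induction.
\end{proof}

\begin{proposition}\label{imag}--- $\Omega_{n\delta}=\Omega_{\orb}$ for all $n\ge1$.
\end{proposition}

\begin{proof} Let $S$ be the minimal resolution of $\C^2/G$. The threefold $Y=S\times\C$
parameterizes the $G$-clusters in $V$, i.e.\ the invariant subschemes $Z$ with
$H^0(\ko_Z)\cong\rho(\delta)$. Let $\mathcal R$ be the tautological bundle on $Y$. Its invariant part
is $\ko_Y$. By \cite{BKR}, the functor $\Phi=R\Gamma(Y,\mathcal R\otimes-)$ is an equivalence
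$D^b(Y)\to D^b([V/G])$, and it sends points to the corresponding clusters.

Choose $\zeta$ such that $\zeta_i<0$ for $i\ne0$, and such that an integral vector $d$ satisfies
$\zeta\cdot d=0$ exactly if $d\in\Z\delta$. A cluster is generated by its invariant part, so it is
stable of slope $0$. We claim that there is no other stable sheaf $A$ of finite length and slope $0$
on $[V/G]$. The argument is that of \cite{BKR}. For such a sheaf and any cluster $Z$, stability and
Serre duality give $\Ext^p(A,\ko_Z)=0$ unless $p\in\{1,2\}$. Hence $\Phi^{-1}A$ is locally a complex
of two vector bundles. It is supported on finitely many fibres of $Y\to V/G$, and these have
dimension at most one. But a map of vector bundles on $Y$ that is invertible outside a curve is
invertible. So $A=0$, which proves the claim.

Passing to extensions, we see that $\Phi$ identifies the zero-dimensional sheaves on $Y$ with the
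semistable sheaves of finite length and slope $0$ on $[V/G]$. The functor $\Phi$ and its inverse are
given by $T$-equivariant kernels, so this identification holds in flat families and is equivariant.
Take $\rho(f)=\rho_0$. A framing of $\Phi(\mathcal F)$ is a section of $\mathcal F$, and it defines a
point of $N^\zeta_{f,n\delta}$ if and only if it generates $\mathcal F$. Thus the critical scheme of
$W$ in $N^\zeta_{f,n\delta}$ is $\Hilb^n(Y)$. As $K_Y\cong\kappa\,\ko_Y$, the class (\ref{tvir})
becomes
$$R\Hom(\ko_Y,\mathcal F)+R\Hom(\mathcal F,\ko_Y)-R\Hom(\mathcal F,\mathcal F),$$
the usual virtual tangent class of $\Hilb^n(Y)$. By Lemmas \ref{indep} and \ref{crit} and
Proposition \ref{bps},
\begin{equation}\label{hilbY}
\sum_n(-x)^n\chi(\Hilb^n(Y),\Ohat)=\Exp\Big(-\sum_{n\geq1}[n]\,\Omega_{n\delta}\,x^n\Big).
\end{equation}

We show that the left hand side equals $\Exp(-\hchi(Y)\sum[n]x^n)$. A fixed subscheme is supported
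on $Y^T$. By Lemma \ref{indep}, the series is therefore a product over the components of $Y^T$, and
each factor depends only on the formal neighbourhood of the component. Likewise $\hchi(Y)$ is a sum
of local terms. A component is either a point or an exceptional $(-2)$-curve in $S\times\{0\}$. The
formal neighbourhood of a point is that of the origin in a representation $\C^3$. The attracting set
of a fixed curve is open in $Y$ and isomorphic to $T^*\PP^1\times\C$. It is thus enough to treat
these two toric Calabi--Yau threefolds. For their three-dimensional torus the assertion follows from
(\ref{nekrasov}) by localization, and we may restrict it to $T$ because the $T$-fixed loci are
projective. Comparing with (\ref{hilbY}) we get
$$\Omega_{n\delta}=\hchi(Y)=\theta(s)\hchi(S).$$

As $\C^2/G$ has a rational Gorenstein singularity and $S$ is a crepant resolution,
$\chi(S,\Lambda^pT^*_S)$ is the character of the invariant $p$-forms on $\C^2$ for $p=0,2$. The
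alternating sum over $p=0,1,2$ is the Euler number $|I|$ for $S$, whereas it is $1$ for the invariant
forms. This determines the term $p=1$. If $\lambda_h^{\pm1}$ are the eigenvalues of $h$ on $\C^2$, we
obtain
\begin{equation}\label{orbA}
\Omega_{n\delta}=\theta(s)\Big(\frac1{|G|}\sum_{h\in G}\theta(u\lambda_h)\theta(u/\lambda_h)+|I|-1\Big).
\end{equation}
This is $\Omega_{\orb}$: for $g\ne1$ the space $V^g$ is the third axis, so each of the $|I|-1$
nontrivial conjugacy classes contributes $\theta(s)$.
\end{proof}

\section{Subgroups of $SO(3)$}

Let $G\subset SO(3)$, and let $\Gamma$, $I$ and $J$ be as in Theorem \ref{thmB}. Since $-1\in\Gamma$,
the McKay graph of $\Gamma$ is bipartite with parts $I$ and $J$. We put $u=t^{1/2}$ and $s=t^2$. Then
$$\hbar=t,\qquad\kappa=t^3,\qquad\theta(t)=t^{1/2}+t^{-1/2},\qquad\theta(s)=\theta(t^2)=\theta(t)^{-1}.$$

\begin{proof}[Proof of Proposition \ref{special}] The characters of all arrows remain positive, so
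the Euler characteristics for the two-dimensional torus specialize to those for the torus with
coordinate $t^{1/2}$. We eliminate all vertices in $J$. The dimension of $M_j$ is $m_j(d)$, and Lemma
\ref{elim} gives the finiteness assertion.

We have $N'_{f,d}=N'((\End M_j)_j)$. We apply Proposition \ref{flags} ii) and Lemma \ref{transfer} at
each vertex $j$, and then put $\kappa^{1/2}=\hbar^{3/2}$. Together with Proposition \ref{flags} i) and
Lemma \ref{elim} this gives
$$\hchi(N'_{f,d})=\sum_k\ \prod_{j\in J}t^{\,k_j-m_j(d)/2}\cdot\hchi(N_{f,(d,k)}),$$
where the spaces on the right belong to the quiver of $\Gamma$.

It remains to identify the left hand side. The new quiver has a loop $c_i$ of character $t^2$ at each
$i\in I$. The number of its arrows $i\to i'$ of character $t$ is the multiplicity of $\rho_{i'}$ in
$$\C^2\otimes\C^2\otimes\rho_i=(V\otimes\rho_i)\oplus\rho_i.$$
So it is the McKay quiver of $G$ with two additional loops at each vertex, namely $c_i$ and a loop
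$c'_i$ of character $t$. The function $\sum\tr(c_ic'_i)$ on $N'_{f,d}$ has character $\kappa$. Its
critical scheme is defined by $c_i=c_i'=0$, and this is the smooth variety $N_{f,d}$ for $G$. By Lemma
\ref{crit}, $\hchi(N'_{f,d})=\hchi(N_{f,d})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}] The substitution in Proposition \ref{special} is monomial,
so it commutes with $\Exp$. Hence $Z_f=\Exp(-\sum_{d\neq0}[f\cdot d]\,\Omega_dq^d)$ with
\begin{equation}\label{sumk}
\Omega_d=\sum_{\alpha=(d,k)}\Omega^\Gamma_\alpha\prod_{j\in J}t^{(\alpha,\alpha_j)/2}.
\end{equation}
Here we have used that $(\alpha,\alpha_j)=2k_j-m_j(d)$, and the $\Omega^\Gamma_\alpha$ are given by
Propositions \ref{real} and \ref{imag}. The imaginary root $\delta_\Gamma$ restricts to $\delta$ on
$I$, and the real roots are the vectors with $(\alpha,\alpha)=2$.

Let $d\notin\N\delta$. A real root $\alpha=(d,k)$ has $|(\alpha,\alpha_j)|\le1$ for all $j\in J$,
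since otherwise it would lie in $\pm\alpha_j+\Z\delta_\Gamma$. There are $2^{\nu(d)}$ vectors $(d,k)$
that satisfy these inequalities, and each of them has
$$(\alpha,\alpha)=2\sum_id_i^2-2\sum_jk_j(m_j(d)-k_j)=2\sum_id_i^2-2\sum_j\lfloor m_j(d)^2/4\rfloor.$$
So they are all real roots if $d\in\Delta$, and none of them is a root otherwise. In the first case
(\ref{sumk}) gives $\Omega_d=\theta(t^2)\theta(t)^{\nu(d)}=\theta(t)^{\nu(d)-1}$, and in the second
case $\Omega_d=0$.

Now let $d=n\delta$. The roots $(d,k)$ are $n\delta_\Gamma$ and the $n\delta_\Gamma\pm\alpha_j$ with
$j\in J$. By (\ref{orbA}),
$$\Omega_{n\delta}=\theta(t^2)\Big(\frac1{|\Gamma|}\sum_{h\in\Gamma}\theta(u\lambda_h)\theta(u/\lambda_h)
+|I|+|J|-1+|J|(t+t^{-1})\Big).$$
We combine the terms of $h$ and $-h$ by means of the identity
$$\frac12\sum_{\pm}\theta(\pm u\lambda)\theta(\pm u/\lambda)
=\theta(t)^2\theta(t\lambda^2)\theta(t/\lambda^2)-t-1-t^{-1},$$
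both sides of which are equal to
$$1+\frac{(1+t)(t^2-1)(t^3-1)}{t^2(1-t\lambda^2)(1-t/\lambda^2)}.$$
The image of $h$ in $G$ has the eigenvalues $1,\lambda_h^{\pm2}$ on $V$. Using
$t+t^{-1}=\theta(t)^2-2$, we find
\begin{equation}\label{orbB}
\Omega_{n\delta}=\frac1{|G|}\sum_{h\in G}\theta(t)\theta(t\lambda_h^2)\theta(t/\lambda_h^2)
+(|J|-1)\,\theta(t)+(|I|-|J|)\,\theta(t^2).
\end{equation}

We must show that this is $\Omega_{\orb}$. The first term is the contribution of $g=1$. For $g\ne1$
the space $V^g$ is the axis of the rotation $g$. The conjugacy class of $g$ contributes $\theta(t)$ if
the centralizer of $g$ fixes the axis pointwise. It contributes
$\frac12(\theta(t)+\theta(-t))=\theta(t^2)$ if some element of the centralizer reverses the axis.

Let $\tilde g\in\Gamma$ be a lift of $g$. An element that fixes the axis pointwise commutes with
$\tilde g$. An element of the centralizer that reverses the axis conjugates $\tilde g$ to
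$\tilde g^{-1}$, which must then be $-\tilde g$. So the classes of the second kind are exactly those
whose preimage in $\Gamma$ is a single conjugacy class. As $G$ has $|I|$ classes and $\Gamma$ has
$|I|+|J|$, there are $|I|-|J|$ classes of the second kind and $|J|-1$ nontrivial classes of the first
kind. Hence $\Omega_{n\delta}=\Omega_{\orb}$.
\end{proof}

\end{document}
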